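\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{fct}[thm]{Fact}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{thm}

\newcommand{\Db}[1]{\mathsf{D}^{\mathrm b}(#1)}
\newcommand{\Dsg}[1]{\mathsf{D}_{\mathrm{sg}}(#1)}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\mathcal{T}\!or}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
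\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sV}{\mathscr{V}}

\title[Derived categories inside singularity categories]{Derived
  categories embed in singularity categories of Gorenstein varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Over any field of characteristic zero we construct a normal
  projective variety $X$, with complete intersection singularities,
  whose singularity category contains an exceptional object. For every
  quasi-projective scheme $W$, the bounded derived category of $W$
  embeds fully faithfully in the singularity category of $X\times W$.
  Thus the derived category of every smooth projective variety, and the
  category of perfect complexes over every finite dimensional algebra,
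  occurs in the singularity category of a projective Gorenstein
  variety. The singularity category of a commutative Gorenstein ring,
  on the other hand, never contains an exceptional object.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
The singularity category $\Dsg{X}$ of a variety $X$ is obtained from
the bounded derived category $\Db{X}$ of coherent sheaves by
annihilating the perfect complexes; it was introduced by Buchweitz
\cite{Buc86} for rings and by Orlov \cite{Orl04} for schemes. Over a
Gorenstein ring it is the stable category of maximal Cohen--Macaulay
modules. Christensen, Ding, Estrada, Hu, Li, and Thompson
\cite{CDEHLT} carried this description over to Gorenstein schemes, with
Gorenstein flat-cotorsion sheaves in place of modules. The affine and
the non-affine theory thus have the same form, and one may ask whether
the categories they describe behave in the same way.

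The characteristic feature of the affine theory is that objects have
many self-extensions. Over a local complete intersection ring, a
non-zero object of the singularity category has a non-zero
self-extension in every positive even degree, see Avramov and Buchweitz
\cite{AB00}. The Auslander--Reiten conjecture predicts that over any
commutative Gorenstein ring it has one in some positive degree; recent
examples of Christensen, Gerko, and Iyengar \cite{CGI26} show that
degree one does not suffice, even for ideals in one-dimensional
domains. The corresponding statement for Artin algebras, the singular
presilting conjecture of Chen, Hu, Qin, and Wang \cite{CHQW}, was
disproved by Xi and Zhang \cite{XZ26}, and the Auslander--Reiten
conjecture for Artin algebras is disproved in \cite{OAI26}. These
counterexamples are non-commutative, and what they establish is
vanishing in positive degrees.

In this paper we show that on a projective Gorenstein variety,
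self-extensions can vanish in \emph{all} non-zero degrees. Recall that
an object $T$ in a triangulated category over a field $k$ is
\emph{exceptional} if its endomorphism ring is $k$ and
$\Hom(T,T[i])=0$ holds for all $i\ne0$.

\begin{thm*}
  Let $k$ be a field of characteristic zero. There exist a normal,
  rational, projective variety $X$ over $k$, which is locally a complete
  intersection, and a complex $T\in\Db{X}$ such that for every
  quasi-projective $k$-scheme $W$ the functor
  \begin{equation*}
    T\boxtimes-\;\colon\ \Db{W}\longrightarrow\Dsg{X\times W}
  \end{equation*}
  is fully faithful. In particular, $T$ is an exceptional object in
  $\Dsg{X}$.
\end{thm*}

\noindent
Hence any configuration of objects in the derived category of a smooth
projective variety, or of perfect complexes over a finite dimensional
algebra, also occurs in the singularity category of a projective
Gorenstein variety. Embeddings of derived categories in \emph{graded}
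singularity categories are well known from work of Orlov \cite{Orl09};
there the grading is what separates an object from its shifts. No
grading or group action is involved in the theorem.

The theorem has no affine counterpart, see
Proposition~\ref{prp:affine}, and it does not settle the
Auslander--Reiten conjecture for commutative Gorenstein rings: the
vanishing we obtain comes from cancellation in sheaf cohomology.

Let us describe the construction. A square-zero thickening reduces the
problem to finding a Gorenstein scheme $Y$, a line bundle $\sL$, and an
exceptional object $F$ in $\Db{Y}$ that is orthogonal to
$F\otimes\sL^m$ for every $m\ne0$. If $Y$ is projective, then $F$
cannot be perfect, since for a perfect complex the Euler characteristic
$\chi(F,F\otimes\sL^m)$ is a polynomial in $m$. We take $Y$ with normal
crossings and let $F$ have an infinite supply of local
self-extensions, the powers of an Eisenbud operator $\tau$
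\cite{Eis80}. Globally they cancel by way of the map
\begin{equation*}\tag{$\diamond$}
  \frac{d}{d\tau}\colon k[\tau]\longrightarrow k[\tau]\:,
\end{equation*}
which has index one.

Two ideas are borrowed from earlier work. The object $F$ is the cone of
a morphism between two semi-orthogonal objects, and its extensions with
$F\otimes\sL^m$ are removed by comparing two twists whose ratio is not
a root of unity; this is a geometric version of the method used for
triangular matrix algebras in \cite{OAI26}. The realization of a
prescribed semi-orthogonal pair by projective bundles and blow-ups
follows Orlov \cite{Orl92,Orl16}. What is added here is the
cancellation $(\diamond)$, together with a form of the realization that
keeps track of a line bundle.

The paper is organized as follows. Section~\ref{sec:sg} gives a
criterion for an exceptional object to remain exceptional in the
singularity category. The map $(\diamond)$ is found on a normal
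crossing surface in Section~\ref{sec:surface}, and the two twists are
set up in Section~\ref{sec:twists}. They are combined in
Section~\ref{sec:F} to produce $F$. The theorem and its consequences,
among them one for Gorenstein flat-cotorsion sheaves, are proved in
Section~\ref{sec:main}. The realization result is proved in an
appendix.
\begin{equation*}
  * \ \ * \ \ *
\end{equation*}
\noindent
Throughout, $k$ is a field of characteristic zero, schemes are
quasi-projective over $k$, and products of schemes are taken over $k$.
Complexes are indexed cohomologically. Pullbacks, pushforwards, tensor
products, and the dual $(-)^\vee$ into the structure sheaf are derived,
and pullbacks along projections are often suppressed from the notation.
For $K,K'\in\Db{X}$ we set
$\Hom^*_X(K,K')=\bigoplus_i\Hom_{\Db{X}}(K,K'[i])$.

\section{Exceptional objects in singularity categories}
\label{sec:sg}

\noindent
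An \emph{approximation} of a complex $K\in\Db{X}$ is a sequence
$P_1\to P_2\to\cdots$ of perfect complexes, with compatible morphisms
$P_r\to K$, such that for every $n$ the cone of $P_r\to K$ has
cohomology only in degrees $\le -n$ once $r\gg0$. The hard truncations
of a resolution of $K$ by vector bundles form an approximation. Since
$X$ has finite cohomological dimension, every morphism from a perfect
complex to $K$ factors through $P_r$ for $r\gg0$.

\begin{lem}
  \label{lem:quotient}
  Let $K,K'\in\Db{X}$ and let $(P_r)$ be an approximation of $K'$. If
  $\colim_r\Hom^*_X(K,P_r)=0$ holds, then the natural map
  \begin{equation*}
    \Hom_{\Db{X}}(K,K'[i])\longrightarrow\Hom_{\Dsg{X}}(K,K'[i])
  \end{equation*}
  is bijective for every $i\in\ZZ$.
\end{lem}

\begin{proof}
  After a shift one can assume $i=0$. A morphism in the kernel factors
  through a perfect complex, and hence through some $P_r$. By
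  assumption the morphism $K\to P_r$ becomes zero when $r$ is
  increased. This proves injectivity.

  A morphism in $\Dsg{X}$ has the form $s^{-1}f$, where
  $f\colon K\to K''$ and $s\colon K'\to K''$ are morphisms in $\Db{X}$
  and the fiber of $s$ is perfect. The morphism from this fiber to $K'$
  factors through some $P_r$, so one can take $K''$ to be the cone of
  $P_r\to K'$. After increasing $r$ one can further assume that the
  composite $K\to K''\to P_r[1]$ is zero, and then $f$ factors through
  $s$.
\end{proof}

\begin{dfn}
  A complex $T\in\Db{X}$ is called \emph{stably exceptional} if one has
  $\Hom^*_X(T,T)=k$ and $\colim_r\Hom^*_X(T,P_r)=0$ for some
  approximation $(P_r)$ of~$T$.
\end{dfn}

\begin{rmk}
  \label{rmk:tor}
  Assume that $X$ is Gorenstein. Then $T^\vee$ is bounded, so the
  cohomology of the cone of $T^\vee\otimes P_r\to T^\vee\otimes T$ lies
  in degrees that tend to $-\infty$. As $P_r$ is perfect, it follows
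  that one has
  \begin{equation*}
    \colim_r\Hom^*_X(T,P_r)\cong\colim_r\HH^*(X,T^\vee\otimes P_r)
    \cong\HH^*(X,T^\vee\otimes T)\:.
  \end{equation*}
\end{rmk}

\begin{prp}
  \label{prp:product}
  Let $T\in\Db{X}$ be stably exceptional. For every scheme $W$ the
  functor $T\boxtimes-\colon\Db{W}\to\Dsg{X\times W}$ is fully
  faithful.
\end{prp}

\begin{proof}
  By the K\"unneth formula, $T\boxtimes-$ is fully faithful as a functor
  to $\Db{X\times W}$. Let $K,K'\in\Db{W}$, let $(P_r)$ be an
  approximation of $T$ as in the definition, and let $(P'_r)$ be an
  approximation of $K'$. Then $(P_r\boxtimes P'_r)$ is an approximation
  of $T\boxtimes K'$, and one has
  \begin{equation*}
    \colim_r\Hom^*_{X\times W}(T\boxtimes K,P_r\boxtimes P'_r)\cong
    \colim_r\Hom^*_X(T,P_r)\otimes_k\colim_r\Hom^*_W(K,P'_r)=0\:.
  \end{equation*}
  Now apply Lemma~\ref{lem:quotient}.
\end{proof}

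We close this section by showing that one has to leave the affine
setting.

\begin{prp}
  \label{prp:affine}
  Let $R$ be a commutative Gorenstein $k$-algebra of finite Krull
  dimension. The singularity category of $R$ has no exceptional object.
\end{prp}

\begin{proof}
  Suppose that $M$ is exceptional; by \cite{Buc86} one can take $M$ to be
  a maximal Cohen--Macaulay module. Write $\sHom$ for morphisms in the
  singularity category. The finitely generated $R$-module $\sHom(M,M)$
  is a field, so its annihilator is a maximal ideal. After localizing
  there, one can assume that $R$ is local, say of dimension $d$ with
  residue field $\ell$, and that $M$ is free on the punctured spectrum.
  By Auslander duality \cite{Aus78}, the functor $\sHom(-,M[d-1])$ is
  isomorphic to the Matlis dual of $\sHom(M,-)$. Evaluation at $M$
  yields $d=1$. By Yoneda's lemma the duality is given by composition,
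  so for every non-zero morphism $f\colon M\to N$ there is a morphism
  $g\colon N\to M$ with $gf\ne0$. Thus $f$ is a split monomorphism.

  A minimal complete resolution of $M$ is non-zero in every degree, so
  one has $\sHom(M,\ell[i])\ne0$ for all $i$. Hence every shift of $M$
  is a summand of $\ell$. The shifts are pairwise orthogonal, so
  $M[1]\oplus\cdots\oplus M[r]$ is a summand of $\ell$ for every $r$.
  This is impossible, as $\sHom(\ell,\ell)$ has finite length.
\end{proof}

\section{A derivative on a normal crossing surface}
\label{sec:surface}

\noindent
Blow up a rational point of $\PP^2\times\{0\}$ in
$\PP^2\times\mathbb{A}^1$, and let $B$ be the fiber over
$0\in\mathbb{A}^1$. It is a projective surface with two components: the
exceptional plane $B'\cong\PP^2$ and a ruled surface $B''$. They meet
transversally along a line $V\subset B'$. Let $\lambda$ be the
restriction of $\OO(B')$ to $B$. As the divisor $B'+B''$ is principal,
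the equations of $B'$ and $B''$ restrict to sections
\begin{equation*}
  x\in\HH^0(B,\lambda)\qquad\text{and}\qquad y\in\HH^0(B,\lambda^{-1})
\end{equation*}
with $xy=0$. The restriction of $\lambda$ to $B'$ is $\OO(-1)$, and
there $y$ is an equation for~$V$. The sheaf $S=\OO_{B'}$ on $B$ has the
periodic resolution
\begin{equation*}
  R\;=\;\cdots\xrightarrow{\ y\ }\lambda^{-1}\xrightarrow{\ x\ }\OO_B
  \xrightarrow{\ y\ }\lambda^{-1}\xrightarrow{\ x\ }\OO_B\:.
\end{equation*}
Let $\tau\colon S\to S[2]$ be the morphism given by the projection
$R^{-2}=\OO_B\to S$.

\begin{lem}
  \label{lem:S}
  The following assertions hold.
  \begin{enumerate}
  \item[(a)] One has $\Hom^*_B(S,S)=k[\tau]$ and
    $\Hom^*_B(S,S\otimes\lambda)=0$.
  \item[(b)] For $j>0$ the sheaf $\Tor_j^{B}(S,S)$ is $\OO_V(1)$ if $j$
    is odd, and zero if $j$ is even.
  \item[(c)] One has $S^\vee\cong\OO_{B'}(-1)$.
  \end{enumerate}
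\end{lem}

\begin{proof}
  The complex of local homomorphisms from $R$ to $S$ is
  \begin{equation*}
    \OO_{B'}\xrightarrow{\ 0\ }\OO_{B'}(-1)\xrightarrow{\ y\ }\OO_{B'}
    \xrightarrow{\ 0\ }\OO_{B'}(-1)\xrightarrow{\ y\ }\cdots\:,
  \end{equation*}
  so it is isomorphic to $\OO_{B'}\oplus\bigoplus_{j\ge1}\OO_V[-2j]$.
  Its hypercohomology in degree $2j$ is spanned by $\tau^j$, and its
  twist by $\OO(-1)$ has no hypercohomology. This proves (a). Parts (b)
  and (c) are read off from the complexes $R\otimes S$ and $R^\vee$.
\end{proof}

Consider the perfect complex
\begin{equation*}
  H\;=\;\OO_B\xrightarrow{\ x\ }\lambda\xrightarrow{\ y\ }\OO_B
  \xrightarrow{\ x\ }\lambda
\end{equation*}
concentrated in degrees $0,1,2,3$. As $x$ vanishes on $B'$, the
inclusions of the terms in degrees $0$ and $2$ are morphisms of
complexes
\begin{equation*}
  n_0\colon S\longrightarrow S\otimes H\qquad\text{and}\qquad
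  n_2\colon S\longrightarrow (S\otimes H)[2]\:.
\end{equation*}
The algebra $k[\tau]$ acts on $\Hom^*_B(S,S\otimes H)$ through either
copy of $S$. The next result shows that the two actions differ by a
derivative.

\begin{prp}
  \label{prp:derivative}
  The morphisms $n_0\tau^j$ and $n_2\tau^j$ for $j\ge0$ form a basis of
  $\Hom^*_B(S,S\otimes H)$, and one has
  \begin{equation}
    \label{eq:derivative}
    (\tau^j\otimes1)\,n_0\;=\;n_0\tau^j-j\,n_2\tau^{j-1}\:.
  \end{equation}
  In particular, the map
  \begin{equation*}
    k[\tau]\oplus k[\tau]\longrightarrow\Hom^*_B(S,S\otimes H)
    \quad\text{given by}\quad
    (s,t)\longmapsto(s\otimes1)\,n_0-n_0t
  \end{equation*}
  is surjective, and its kernel is spanned by $(1,1)$.
\end{prp}

\begin{proof}
  The quotient of $S\otimes H$ by the subcomplex $S\oplus S[-2]$ is a
  sum of shifts of $S\otimes\lambda$, so the first assertion follows
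  from Lemma~\ref{lem:S}(a). Thus one has
  \begin{equation*}
    (\tau\otimes1)\,n_0=\alpha\,n_0\tau+\beta\,n_2
  \end{equation*}
  with $\alpha,\beta\in k$. Composition with the projection
  $H\to H^0=\OO_B$ gives $\alpha=1$.

  To determine $\beta$, compose with the surjection
  $\varepsilon\colon\OO_B\to S$. One has $\tau\varepsilon=0$, since
  $\HH^2(B,S)=0$. The complex $S\otimes H$ has the summand $\OO_V[-2]$,
  and $n_2\varepsilon$ is the section $1$ of $\OO_V$; in particular, it
  is non-zero. For $0\le i\le3$ let $z_i$ be the section $1$ of
  $R^{-i}\otimes H^i=\OO_B$. In the complex $R\otimes H$ one has
  \begin{equation*}
    \partial z_0=(x,0,0)\,,\quad\partial z_1=(x,-y,0)\,,\quad
    \partial z_2=(0,y,x)\,,\quad\partial z_3=(0,0,x)\,,
  \end{equation*}
  where the components lie in $R^0\otimes H^1$, $R^{-1}\otimes H^2$, and
  $R^{-2}\otimes H^3$. Hence $z=z_0-z_1-z_2+z_3$ is a cycle, and it
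  represents $n_0\varepsilon$. The morphism $\tau\otimes1$ picks out the
  component of $z$ in $R^{-2}\otimes H^2$, so one has
  $(\tau\otimes1)\,n_0\varepsilon=-n_2\varepsilon$. That is,
  $\beta=-1$.

  Let $g\colon H\to H[2]$ be the morphism that maps $H^0$ and $H^1$
  identically to $H^2$ and $H^3$. One has $n_2=(1\otimes g)\,n_0$ and
  $g^2=0$, and $1\otimes g$ commutes with $\tau\otimes1$. Applied to the
  equality $(\tau\otimes1)\,n_0=n_0\tau-n_2$, it yields
  $(\tau\otimes1)\,n_2=n_2\tau$. Now \eqref{eq:derivative} follows by
  induction. The last assertion follows as $k$ has characteristic zero.
\end{proof}

\section{Two twists on a reducible threefold}
\label{sec:twists}

\noindent
Fix an elliptic curve $(C,o)$ over $k$ with a rational point $p$ of
infinite order; such curves exist already over $\mathbb{Q}$. The linear
systems $|2o|$ and $|o+p|$ embed $C$ in $\PP^1\times\PP^1$. The
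restriction of $\OO(1,-1)$ to $C$ has degree zero and infinite order,
so its non-zero powers have no cohomology. Set
\begin{equation*}
  P=\PP^1\times\PP^1\times\PP^1\qquad\text{and}\qquad
  \sA=\OO_P(1,-1,1)\:.
\end{equation*}

\begin{con}
  \label{con:D}
  Let $D\subset P\times\PP^1$ be the reduced union of
  \begin{equation*}
    D_0=P\times\{0\}\,,\quad D_\infty=P\times\{\infty\}\,,
    \quad\text{and}\quad
    \Sigma=\{((c,z),z)\mid c\in C,\ z\in\PP^1\}\:.
  \end{equation*}
  The surface $\Sigma\cong C\times\PP^1$ meets $D_0$ and $D_\infty$,
  scheme-theoretically, in the curves $C\times\{0\}$ and
  $C\times\{\infty\}$. Let $f_a\colon D\to P$ be the projection.

  Let $\gamma$ be the automorphism of $P$ that acts on the third factor
  by the diagonal matrix with entries $1$ and $2$. The matrix also
  provides an isomorphism $\gamma^*\sA\to\sA$, and we order the entries
  such that it is multiplication by $1$ over the fixed point $0$ and by
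  $2$ over the fixed point $\infty$. Let $f_b\colon D\to P$ be the
  morphism that agrees with $f_a$ on $D_0\sqcup D_\infty$ and with
  $\gamma f_a$ on $\Sigma$. There is an isomorphism
  \begin{equation*}
    \varphi\colon f_b^*\sA\longrightarrow f_a^*\sA
  \end{equation*}
  which is induced by $\gamma^*\sA\to\sA$ on $\Sigma$, is the identity
  on $D_0$, and is multiplication by $2$ on $D_\infty$.
\end{con}

\begin{lem}
  \label{lem:D}
  The following assertions hold.
  \begin{enumerate}
  \item[(a)] The space $\HH^i(D,\OO_D)$ is $k$ for $i=0,2$ and zero
    otherwise.
  \item[(b)] For every $m\ne0$ the map
    \begin{equation*}
      \HH^*(P,\sA^m)\oplus\HH^*(P,\sA^m)\longrightarrow
      \HH^*(D,f_a^*\sA^m)
    \end{equation*}
    given by $(u,v)\mapsto f_a^*u-\varphi^m f_b^*v$ is bijective.
  \end{enumerate}
\end{lem}

\begin{proof}
  There is an exact sequence
  \begin{equation*}
    0\longrightarrow\OO_C\boxtimes\OO_{\PP^1}(-2)\longrightarrow\OO_D
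    \longrightarrow\OO_{D_0}\oplus\OO_{D_\infty}\longrightarrow0\:.
  \end{equation*}
  The left-hand sheaf has cohomology $k$ in degrees $1$ and $2$, and the
  right-hand sheaf has cohomology $k^2$ in degree $0$. Since
  $\HH^0(D,\OO_D)=k$ holds, (a) follows.

  For $m\ne0$ the twist of the left-hand sheaf by $f_a^*\sA^m$ has no
  cohomology, by the choice of $C$. Hence restriction to
  $D_0\sqcup D_\infty$ identifies $\HH^*(D,f_a^*\sA^m)$ with
  $\HH^*(P,\sA^m)^2$, and the map in (b) becomes
  $(u,v)\mapsto(u-v,\,u-2^mv)$.
\end{proof}

We now use the class in $\HH^2(D,\OO_D)$ to couple $D$ to the surface
$B$.

\begin{con}
  \label{con:N}
  As $D$ is projective of dimension three, it is covered by four open
  affine sets. Let $\sC$ be the ordered \v{C}ech resolution of $\OO_D$
  for such a covering; it is a complex of flat quasi-coherent sheaves in
  degrees $0,\dots,3$. Let $c$ be a \v{C}ech cocycle whose class spans
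  $\HH^2(D,\OO_D)$. Cup product with $c$ is a morphism of complexes
  $\sC\to\sC[2]$, and its square is zero for degree reasons. Define a
  complex on $D\times B$ by
  \begin{equation*}
    N=(\sC\boxtimes\OO_B)\,e_0\oplus(\sC\boxtimes\lambda)\,e_1\:,
  \end{equation*}
  where the symbol $e_i$ has degree $i$, and
  \begin{align*}
    \partial(s\,e_0)&=(\partial s)\,e_0+(-1)^{|s|}xs\,e_1\:,\\
    \partial(s\,e_1)&=(\partial s)\,e_1+(-1)^{|s|}y\,(c\cup s)\,e_0\:.
  \end{align*}
  The equality $xy=0$ gives $\partial^2=0$.
\end{con}

\begin{lem}
  \label{lem:N}
  The following assertions hold.
  \begin{enumerate}
  \item[(a)] The complex $N$ is perfect.
  \item[(b)] The pushforward of $N$ to $B$ is isomorphic to $H$.
  \item[(c)] The restriction $N'$ of $N$ to $D\times B'$ fits in a
    triangle
    \begin{equation*}
      \OO_{D\times B'}\xrightarrow{\ \nu\ }N'\longrightarrow
      (\OO_D\boxtimes\OO_{B'}(-1))[-1]\longrightarrow\:.
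    \end{equation*}
  \end{enumerate}
\end{lem}

\begin{proof}
  Let $\sI$ be the kernel of $x\colon\OO_B\to\lambda$; it is also the
  image of $y\colon\lambda\to\OO_B$. Thus $(\sC\boxtimes\sI)\,e_0$ is a
  subcomplex of $N$, and the quotient is quasi-isomorphic to
  $(\sC\boxtimes\lambda/x\OO_B)\,e_1$. It follows that $N$ has coherent
  cohomology. Being a bounded complex of flat sheaves, it is perfect.

  The pushforward of $N$ is given by the same formulas as $N$, with
  $\sC$ replaced by the complex $\Gamma(D,\sC)$. Replacing
  $\Gamma(D,\sC)$ by its quasi-isomorphic subcomplex $k\oplus kc$ one
  gets the subcomplex $H$. The filtration from the previous paragraph
  shows that the inclusion of $H$ is a quasi-isomorphism.

  Finally, $x$ vanishes on $B'$, so the $e_0$-summand is a subcomplex of
  $N'$; this gives the triangle in (c).
\end{proof}

\section{An exceptional object orthogonal to its twists}
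\label{sec:F}

\noindent
The next result realizes the cohomology of $N$ as morphisms between two
semi-orthogonal objects. Its proof is deferred to the appendix.

\begin{prp}
  \label{prp:glue}
  There exist a smooth projective morphism $\pi\colon Y\to B$, a line
  bundle $\sL$ on $Y$, and perfect complexes $G_a$ and $G_b$ on $Y$ with
  the following properties. For all $K,K'\in\Db{B}$ and $m\in\ZZ$, and
  for $G\in\{G_a,G_b\}$, one has
  \begin{align}
    \label{eq:diag}
    \Hom^*_Y(G\otimes K,\,G\otimes K'\otimes\sL^m)
    &\cong\HH^*(P,\sA^m)\otimes_k\Hom^*_B(K,K')\:,\\
    \label{eq:zero}
    \Hom^*_Y(G_a\otimes K,\,G_b\otimes K'\otimes\sL^m)&=0\:,\\
    \label{eq:edge}
    \Hom^*_Y(G_b\otimes K,\,G_a\otimes K'\otimes\sL^m)
    &\cong\Hom^*_{D\times B}(K,\,K'\otimes N\otimes f_a^*\sA^m)\:.
  \end{align}
  The isomorphisms are natural in $K$ and $K'$. By \eqref{eq:diag} a
  class $u\in\HH^i(P,\sA^l)$ determines a morphism
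  $G\to G\otimes\sL^l[i]$. Composition with this morphism corresponds
  under \eqref{eq:edge}, up to a sign that depends only on degrees, to
  multiplication by $f_a^*u$ for $G=G_a$ and to multiplication by
  $\varphi^lf_b^*u$ for $G=G_b$.
\end{prp}

Notice that $Y$ is locally a hypersurface, and hence Gorenstein. Set
$Y'=\pi^{-1}(B')$; it is smooth over $k$. Let $i\colon Y'\to Y$ be the
inclusion, and write $K(e)$ for the twist of a complex $K$ on $Y'$ by
$\OO_{B'}(e)$. Set $G'_a=i^*G_a$ and $G'_b=i^*G_b$. By adjunction and
\eqref{eq:edge}, applied with $K=\OO_B$ and $K'=S$, one has
\begin{equation*}
  \Hom^*_{Y'}(G'_b,G'_a)\cong\HH^*(D\times B',N')\:.
\end{equation*}
Let $n\colon G'_b\to G'_a$ be the morphism that corresponds to the
section $\nu$ from Lemma~\ref{lem:N}(c). Denote its cone by $F'$ and set
\begin{equation*}
  F=i_*F'\in\Db{Y}\:.
\end{equation*}

\begin{rmk}
  \label{rmk:cone}
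  Let $U$ be the cone of a morphism $w\colon U_b\to U_a$ of complexes
  of sheaves, and let $\sM$ be a line bundle with
  $\Hom^*(U_a,U_b\otimes\sM)=0$. Computing with injective resolutions,
  one gets a long exact sequence in which the terms
  $\Hom^*(U,U\otimes\sM)$ alternate with the map
  \begin{equation*}
    \delta\colon\Hom^*(U_a,U_a\otimes\sM)\oplus
    \Hom^*(U_b,U_b\otimes\sM)\longrightarrow\Hom^*(U_b,U_a\otimes\sM)
  \end{equation*}
  given by $\delta(s,t)=sw-(w\otimes\sM)\,t$. In particular, if
  $\delta$ is surjective, then $\Hom^*(U,U\otimes\sM)$ is isomorphic to
  the kernel of $\delta$.
\end{rmk}

\begin{lem}
  \label{lem:branch}
  For $m\ne0$ and $e\in\{0,-1\}$ one has
  $\Hom^*_{Y'}(F',F'(e)\otimes\sL^m)=0$.
\end{lem}

\begin{proof}
  We apply Remark~\ref{rmk:cone} to $n$. The groups involved are, by
  adjunction, those of Proposition~\ref{prp:glue} with $K=\OO_B$ and
  $K'=\OO_{B'}(e)$. Thus $\delta$ is a map
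  \begin{equation*}
    \bigl(\HH^*(P,\sA^m)\otimes_k\HH^*(\PP^2,\OO(e))\bigr)^2
    \longrightarrow\HH^*(D\times B',\,N'(e)\otimes f_a^*\sA^m)\:.
  \end{equation*}
  The sheaves $\OO(-1)$ and $\OO(-2)$ on $\PP^2$ have no cohomology. For
  $e=-1$ the source is therefore zero, and so is the target by
  Lemma~\ref{lem:N}(c). For $e=0$ the same lemma shows that
  multiplication by $\nu$ identifies the target with
  $\HH^*(D,f_a^*\sA^m)$. Up to signs on the two summands, $\delta$ is
  then the bijection from Lemma~\ref{lem:D}(b).
\end{proof}

\begin{thm}
  \label{thm:F}
  The complex $F$ has the following properties.
  \begin{enumerate}
  \item[(a)] $\Hom^*_Y(F,F\otimes\sL^m)=0$ for all $m\ne0$.
  \item[(b)] $\HH^*(Y,F^\vee\otimes F\otimes\sL^m)=0$ for all $m\ne0$.
  \item[(c)] $\Hom^*_Y(F,F)=k$.
  \end{enumerate}
\end{thm}

\begin{proof}
  The functor $i^*i_*$ is the integral transform whose kernel is the
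  pullback to $Y'\times Y'$ of the structure sheaf of the diagonal of
  $Y$. The cohomology sheaves of this kernel are the sheaves
  $\Tor_j^Y(\OO_{Y'},\OO_{Y'})$, placed on the diagonal of $Y'$. As $\pi$
  is flat, they are the pullbacks of the sheaves $\Tor_j^B(S,S)$. The
  sheaf $\OO_V(1)$ is the cone of a morphism $\OO_{B'}\to\OO_{B'}(1)$.
  Truncation of the kernel and Lemma~\ref{lem:S}(b) therefore yield, for
  every $r$, a morphism
  \begin{equation}
    \label{eq:filtration}
    i^*i_*F'\longrightarrow F_r\:,
  \end{equation}
  whose fiber has cohomology only in degrees $\le-r$, and where $F_r$
  belongs to the triangulated subcategory generated by $F'$ and $F'(1)$.

  (a): One has
  $\Hom^*_Y(F,F\otimes\sL^m)\cong\Hom^*_{Y'}(i^*i_*F',F'\otimes\sL^m)$.
  In any given degree one can replace $i^*i_*F'$ by $F_r$ for $r\gg0$,
  and the resulting group vanishes by Lemma~\ref{lem:branch}.

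  (b): Lemma~\ref{lem:S}(c) gives $i^!\OO_Y\cong\OO_{Y'}(-1)$.
  Grothendieck duality and the projection formula now yield
  \begin{equation*}
    F^\vee\otimes F\otimes\sL^m\cong
    i_*\bigl(F'^\vee\otimes(i^*i_*F')(-1)\otimes\sL^m\bigr)\:.
  \end{equation*}
  In any given degree one can again replace $i^*i_*F'$ by $F_r$. The
  complex $F_r(-1)$ is built from $F'(-1)$ and $F'$, and $F'$ is perfect
  on $Y'$, so the cohomology vanishes by Lemma~\ref{lem:branch}.

  (c): The complex $F$ is the cone of
  $w=i_*n\colon G_b\otimes S\to G_a\otimes S$. By \eqref{eq:diag} and
  Lemma~\ref{lem:S}(a), the source and the target of $w$ both have
  graded endomorphism algebra $k[\tau]$. By \eqref{eq:edge}, the
  projection formula, and Lemma~\ref{lem:N}(b) there is an isomorphism
  \begin{equation*}
    \Hom^*_Y(G_b\otimes S,\,G_a\otimes S)\cong\Hom^*_B(S,S\otimes H)\:,
  \end{equation*}
  and by naturality it respects the two actions of $k[\tau]$. In degree
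  zero the right-hand side is spanned by $n_0$. The morphism $w$ is
  non-zero: otherwise $G_a\otimes S$ would be a summand of $F$, which by
  \eqref{eq:diag} contradicts (a), as $\HH^*(P,\sA^2)\ne0$. Thus $w$
  corresponds to a non-zero multiple of $n_0$. By
  Proposition~\ref{prp:derivative} the map $\delta$ associated to $w$ is
  surjective with kernel $k$, and Remark~\ref{rmk:cone} finishes the
  proof.
\end{proof}

\section{Gorenstein varieties}
\label{sec:main}

\noindent
We first pass to a non-reduced scheme, on which the twists by $\sL$
appear as higher self-extensions.

\begin{prp}
  \label{prp:ribbon}
  Let $Z=\Spec_Y(\OO_Y\oplus\sL)$, where $\sL$ is an ideal of square
  zero, and let $\iota\colon Y\to Z$ be the inclusion. The scheme $Z$ is
  projective and locally a complete intersection, and the complex
  $\iota_*F$ is stably exceptional.
\end{prp}

\begin{proof}
  The projection $q\colon Z\to Y$ is finite, and locally $Z$ is the
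  product of $Y$ with $\Spec k[z]/(z^2)$. This proves the assertions
  about $Z$. A sheaf $\sV$ on $Y$ has the functorial resolution
  \begin{equation*}
    \cdots\longrightarrow q^*(\sV\otimes\sL^2)\longrightarrow
    q^*(\sV\otimes\sL)\longrightarrow q^*\sV\longrightarrow
    \iota_*\sV\longrightarrow0\:,
  \end{equation*}
  whose differentials restrict to zero on $Y$. Applied to a resolution
  of $F$ by vector bundles, it yields
  $\iota^*\iota_*F\cong\bigoplus_{j\ge0}(F\otimes\sL^j)[j]$. One also
  has $\iota^!\OO_Z\cong\sL$, whence
  $(\iota_*F)^\vee\cong\iota_*(F^\vee\otimes\sL)$. Theorem~\ref{thm:F}
  now gives
  \begin{align*}
    \Hom^*_Z(\iota_*F,\iota_*F)
    &\cong\bigoplus_{j\ge0}\Hom_Y^{*-j}(F,F\otimes\sL^{-j})=k
      \qquad\text{and}\\
    \HH^*(Z,(\iota_*F)^\vee\otimes\iota_*F)
    &\cong\bigoplus_{j\ge0}
      \HH^{*+j}(Y,F^\vee\otimes F\otimes\sL^{j+1})=0\:.
  \end{align*}
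  In view of Remark~\ref{rmk:tor} this is the last assertion.
\end{proof}

A blow-up turns $Z$ into a variety, and this proves the theorem from
the introduction.

\begin{thm}
  \label{thm:main}
  There exist a normal, rational, projective variety $X$, which is
  locally a complete intersection, and a stably exceptional complex
  $T\in\Db{X}$. For every quasi-projective scheme $W$ the functor
  $T\boxtimes-\colon\Db{W}\to\Dsg{X\times W}$ is fully faithful.
\end{thm}

\begin{proof}
  Embed $Z$ in a projective space with codimension $c\ge2$. The
  embedding is regular; let $X$ be the blow-up along $Z$. It is a
  rational projective variety. Where $Z$ is defined by a regular
  sequence $h_1,\dots,h_c$, a typical chart of $X$ is cut out of a
  smooth variety by the regular sequence
  $h_2-t_2h_1,\dots,h_c-t_ch_1$. Thus $X$ is locally a complete
  intersection.

  To see that $X$ is normal, it now suffices to show that it is regular
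  at each generic point $\xi$ of the exceptional divisor. Such a point
  lies over a generic point of $Z$. There the local ring of $Z$ has
  length two, so $Z$ is defined by $h_1,\dots,h_{c-1},z^2$ for a regular
  system of parameters $h_1,\dots,h_{c-1},z$. These parameters generate
  the maximal ideal of $\OO_{X,\xi}$, and in that ring each $h_j$ is a
  multiple of $z^2$. Hence the maximal ideal is principal.

  Let $\Phi\colon\Db{Z}\to\Db{X}$ be the functor from
  Fact~\ref{fct:blowup}, and set $T=\Phi(\iota_*F)$. The functor $\Phi$
  is fully faithful, preserves perfect complexes, and is exact for the
  standard t-structures, so it maps approximations to approximations.
  It follows from Proposition~\ref{prp:ribbon} that $T$ is stably
  exceptional. The last assertion is Proposition~\ref{prp:product}.
\end{proof}

\begin{cor}
  \label{cor:universal}
  Each of the following categories embeds fully faithfully in the
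  singularity category of a normal projective scheme that is locally a
  complete intersection.
  \begin{enumerate}
  \item[(a)] The bounded derived category of a smooth projective
    variety.
  \item[(b)] The category of perfect complexes over a finite dimensional
    $k$-algebra.
  \end{enumerate}
\end{cor}

\begin{proof}
  If $W$ is smooth and projective, then $X\times W$ is normal,
  projective, and locally a complete intersection; this gives (a). By a
  theorem of Orlov \cite[Sec.~5]{Orl16}, the category of perfect
  complexes over a finite dimensional algebra with separable semisimple
  quotient is equivalent to a full subcategory of $\Db{W}$ for some
  smooth projective $W$. In characteristic zero the separability
  condition always holds, so (b) follows.
\end{proof}

The theorem also has a formulation in terms of sheaves and their
ordinary extension groups. The exact category of cotorsion sheaves on
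$X$ has enough projectives, namely the flat-cotorsion sheaves, and its
singularity category is the one studied in \cite{CDEHLT}.

\begin{cor}
  \label{cor:flatcot}
  On the variety $X$ there is a Gorenstein flat-cotorsion sheaf $\sG$
  that is compact and exceptional in the singularity category
  $\mathsf{D}^{\mathrm{sg}}_{\mathrm{Prj}}(\mathsf{Cot}(X))$. In
  particular, $\sG$ is not flat, but
  $\Ext_X^i(\sG,\sG\oplus\mathscr{W})=0$ holds for all $i>0$ and every
  flat-cotorsion sheaf $\mathscr{W}$.
\end{cor}

\begin{proof}
  By \cite[Thm.~4.2 and Rmk.~4.3]{CDEHLT}, the category
  $\mathsf{D}^{\mathrm{sg}}_{\mathrm{Prj}}(\mathsf{Cot}(X))$ is
  equivalent to the stable category of Gorenstein flat-cotorsion
  sheaves, and the opposite of $\Dsg{X}$ embeds fully faithfully in its
  subcategory of compact objects. Let $\sG$ represent the image of $T$.
  It is non-zero in the stable category, so it is not flat.
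  Flat-cotorsion sheaves have no higher extensions with Gorenstein
  flat-cotorsion sheaves, in either direction. Dimension shifting
  therefore identifies $\Ext^i_X(\sG,\sG)$, for $i>0$, with the group of
  stable morphisms $\sG\to\sG[i]$, and that group is zero.
\end{proof}

\begin{rmk}
  The variety $X$ has large dimension, and we do not know the least
  dimension in which an exceptional object can occur. Nor do we know
  whether Theorem~\ref{thm:main} holds in positive characteristic, where
  the derivative in \eqref{eq:derivative} has infinite dimensional
  kernel.
\end{rmk}

\appendix
\stepcounter{section}

\section*{Appendix: Semi-orthogonal pairs from blow-ups}

\noindent
The purpose of this appendix is to prove Proposition~\ref{prp:glue}. We
start by recalling some standard properties of blow-ups; see
\cite[Exp.~VII]{SGA6} and \cite{Orl92}.

\begin{fct}
  \label{fct:blowup}
  Let $\kappa\colon U_0\to U$ be a regular closed immersion of
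  codimension at least two, with ideal sheaf $\sI$. Let
  $\sigma\colon\widetilde U\to U$ be the blow-up, let
  $j\colon E\to\widetilde U$ be the exceptional divisor, and let
  $p\colon E\to U_0$ be the projection. For $K\in\Db{U_0}$ set
  \begin{equation*}
    \Phi(K)=j_*(p^*K\otimes\OO_E(E))\:.
  \end{equation*}
  \begin{enumerate}
  \item[(a)] One has $\sigma_*\OO_{\widetilde U}=\OO_U$ and
    $\sigma_*\OO_{\widetilde U}(-E)=\sI$.
  \item[(b)] The functor $\Phi$ is fully faithful, and it preserves
    perfect complexes.
  \item[(c)] For $K'\in\Db{U}$ one has
    $\Hom^*_{\widetilde U}(\sigma^*K',\Phi(K))=0$, and there is a natural
    isomorphism
    \begin{equation*}
      \Hom^*_{\widetilde U}(\Phi(K),\sigma^*K')\cong
      \Hom_{U_0}^{*-1}(K,\kappa^*K')\:.
    \end{equation*}
  \item[(d)] If $U$ and $U_0$ are smooth over $B$, then so is
    $\widetilde U$.
  \item[(e)] Let $U_1\subset U$ be a closed subscheme such that
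    $U_0\cap U_1$ is an effective Cartier divisor in $U_1$. The
    inclusion lifts to a closed immersion $U_1\to\widetilde U$, and $E$
    pulls back to $U_0\cap U_1$.
  \end{enumerate}
  Parts (b) and (c) do not require smoothness. They follow by adjunction
  from the formulas $p_*\OO_E=\OO_{U_0}$ and $p_*\OO_E(E)=0$ for the
  projective bundle $p$, together with the isomorphism
  $j^!\cong j^*(-)\otimes\OO_E(E)[-1]$ and the triangles
  $(L\otimes\OO_E(-E))[1]\to j^*j_*L\to L\to{}$ for the Cartier divisor
  $E$. By the projection formula, $\Phi$ commutes with tensoring by
  complexes pulled back from $U$, and the isomorphism in (c) is
  compatible with twisting both arguments by a line bundle on $U$.
\end{fct}

We also use that every line bundle on a projective scheme is the
quotient of two very ample line bundles. It is therefore the restriction
of $\OO(1,-1)$ under a closed immersion into $\PP^n\times\PP^n$, where
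$n$ can be taken as large as we please.

\begin{lem}
  \label{lem:bundle}
  There exist a smooth projective morphism
  $\rho\colon\widetilde D\to D\times B$ and a line bundle $\sM$ on
  $\widetilde D$ such that $\rho_*\sM$ is a shift of $N$.
\end{lem}

\begin{proof}
  A shift of $N$ is represented by a complex of vector bundles
  $\sV^0\to\cdots\to\sV^r$. If $r>0$, pull it back to the product with
  $\PP^1$ and add the summand $\sV^r\boxtimes\OO(-1)^2$ in degree $r-1$,
  mapped onto $\sV^r$ by the Euler surjection. This does not change the
  pushforward, as $\OO_{\PP^1}(-1)$ has no cohomology. The last
  differential is now surjective, so the new complex is quasi-isomorphic
  to a complex of vector bundles in degrees $0,\dots,r-1$. After $r$
  steps one arrives at a vector bundle $\sV$ on
  $D\times B\times(\PP^1)^r$ whose pushforward is a shift of $N$. Let
  $\widetilde D$ be the projective bundle of rank one quotients of
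  $\sV$, and set $\sM=\OO(1)$.
\end{proof}

\begin{lem}
  \label{lem:divisor}
  There exist a smooth projective $B$-scheme $Q$, an effective Cartier
  divisor $\Delta\subset Q$, and $B$-morphisms
  $g_a,g_b\colon Q\to P\times B$ and $\mu\colon\Delta\to\widetilde D$
  with the following properties.
  \begin{enumerate}
  \item[(a)] One has $g_{a*}\OO_Q=\OO_{P\times B}=g_{b*}\OO_Q$ and
    $\mu_*\OO_\Delta=\OO_{\widetilde D}$.
  \item[(b)] On $\Delta$ one has $g_a=(f_a\times1)\rho\mu$ and
    $g_b=(f_b\times1)\rho\mu$.
  \item[(c)] The line bundle $\mu^*\sM$ extends to a line bundle $\sM_Q$
    on $Q$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Embed $\widetilde D$ over $B$ in
  \begin{equation*}
    Q_0=P\times P\times\PP^n\times\PP^n\times B\:,
  \end{equation*}
  for a large $n$, such that the first two components are given by $f_a$
  and $f_b$, and such that $\sM$ is the restriction of $\OO(1,-1)$ from
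  $\PP^n\times\PP^n$. Let $\widetilde D_1$ and $\widetilde D_2$ be the
  inverse images of $D_0\sqcup D_\infty$ and $\Sigma$ in $\widetilde D$,
  and let $\sI_1$ and $\sI_2$ be their ideals in $Q_0$. Both schemes are
  smooth over $B$. As $\widetilde D$ is flat over $D$, its ideal is
  $\sI_1\cap\sI_2$, and $\widetilde D_1\cap\widetilde D_2$ is an
  effective Cartier divisor in $\widetilde D_2$.

  Blow up $\widetilde D_1$, with exceptional divisor $E_1$. Then blow up
  the lift of $\widetilde D_2$ provided by Fact~\ref{fct:blowup}(e), with
  exceptional divisor $E_2$. Let $\sigma\colon Q\to Q_0$ be the
  composite, and let $\Delta$ be the sum of $E_2$ and the total
  transform of $E_1$. By Fact~\ref{fct:blowup}(a), the pushforward of
  $\OO_Q(-\Delta)$ to the first blow-up is the kernel of the surjection
  \begin{equation*}
    \OO(-E_1)\longrightarrow
    \OO_{\widetilde D_2}(-\widetilde D_1\cap\widetilde D_2)\:.
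  \end{equation*}
  The pushforward of this morphism to $Q_0$ is the surjection
  $\sI_1\to(\sI_1+\sI_2)/\sI_2$. Thus one has
  $\sigma_*\OO_Q(-\Delta)=\sI_1\cap\sI_2$, while
  $\sigma_*\OO_Q=\OO_{Q_0}$. It follows that $\sigma$ restricts to a
  morphism $\mu\colon\Delta\to\widetilde D$ with
  $\mu_*\OO_\Delta=\OO_{\widetilde D}$.

  Let $g_a$ and $g_b$ be the composites of $\sigma$ with the two
  projections $Q_0\to P\times B$, and let $\sM_Q$ be the pullback of
  $\OO(1,-1)$. The remaining assertions hold by construction and because
  $\HH^*(P\times\PP^n\times\PP^n,\OO)=k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:glue}]
  Glue two copies $Q_a$ and $Q_b$ of $Q$ along $\Delta$. The resulting
  scheme $\Spec_Q(\OO_Q\times_{\OO_\Delta}\OO_Q)$ is finite over $Q$ and
  hence projective. By Lemma~\ref{lem:divisor}(b), the isomorphism
  $\varphi$ glues $g_a^*\sA$ on $Q_a$ and $g_b^*\sA$ on $Q_b$ to a line
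  bundle on this scheme. Embed it over $B$ in
  $U=\PP^n\times\PP^n\times B$, for a large $n$, such that the glued line
  bundle is the restriction of $\OO(1,-1)$. In $U$ one has
  $Q_a\cap Q_b=\Delta$.

  Blow up $Q_a$, and let $E_a$ and $\Phi_a$ be the associated divisor
  and functor. By Fact~\ref{fct:blowup}(e), the inclusion of $Q_b$ lifts
  to a closed immersion $\kappa$ into the blow-up, and $E_a$ pulls back
  to $\Delta$. Blow up the image of $\kappa$, with projection $\sigma$
  and functor $\Phi_b$. Let $Y$ be the resulting scheme; it is smooth
  and projective over $B$. Let $\sL$ be the pullback of $\OO(1,-1)$ to
  $Y$, and set
  \begin{equation*}
    G_a=\sigma^*\Phi_a(\OO_Q)\qquad\text{and}\qquad
    G_b=\Phi_b(\sM_Q^{-1}(\Delta))\:.
  \end{equation*}
  These complexes are perfect. For $K\in\Db{B}$ and $m\in\ZZ$ the
  projection formula gives
  \begin{equation}
    \label{eq:functors}
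    \begin{aligned}
      G_a\otimes K\otimes\sL^m
      &\cong\sigma^*\Phi_a\bigl(g_a^*(\sA^m\boxtimes K)\bigr)
        \qquad\text{and}\\
      G_b\otimes K\otimes\sL^m
      &\cong\Phi_b\bigl(g_b^*(\sA^m\boxtimes K)
        \otimes\sM_Q^{-1}(\Delta)\bigr)\:.
    \end{aligned}
  \end{equation}
  All the functors on the right-hand side are fully faithful by
  Fact~\ref{fct:blowup}(a,b) and Lemma~\ref{lem:divisor}(a). The
  K\"unneth formula on $P\times B$ now yields \eqref{eq:diag}, and
  \eqref{eq:zero} holds by Fact~\ref{fct:blowup}(c).

  As $E_a$ pulls back along $\kappa$ to the Cartier divisor $\Delta$,
  base change gives a natural isomorphism
  $\kappa^*\Phi_a(-)\cong(-)\otimes\OO_\Delta(\Delta)$. Let
  $L=\sA^l\boxtimes K$ and $L'=\sA^m\boxtimes K'$ be complexes on
  $P\times B$. From Fact~\ref{fct:blowup}(c) and Lemma~\ref{lem:divisor}
  one gets
  \begin{align*}
    \Hom^{*+1}_Y\bigl(\Phi_b(g_b^*L\otimes\sM_Q^{-1}(\Delta)),\,
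    &\sigma^*\Phi_a(g_a^*L')\bigr)\\
    &\cong\Hom^*_Q\bigl(g_b^*L\otimes\sM_Q^{-1}(\Delta),\,
      g_a^*L'\otimes\OO_\Delta(\Delta)\bigr)\\
    &\cong\Hom^*_\Delta\bigl(g_b^*L,\,g_a^*L'\otimes\mu^*\sM\bigr)\\
    &\cong\Hom^*_{D\times B}\bigl(f_b^*L,\,
      f_a^*L'\otimes\rho_*\sM\bigr)\:.
  \end{align*}
  By Lemma~\ref{lem:bundle}, the case $l=0$ is \eqref{eq:edge} once
  $G_b$ is replaced by a suitable shift.

  The displayed isomorphisms are natural with respect to all morphisms
  of $L$ and $L'$ in $\Db{P\times B}$. They are also compatible with
  twisting both arguments on $Y$ by $\sL$. By \eqref{eq:functors} this
  twist replaces $L$ and $L'$ by $L\otimes\sA$ and $L'\otimes\sA$, and by
  the construction of $\sL$ its effect on the last group is to tensor a
  morphism with $\varphi\colon f_b^*\sA\to f_a^*\sA$. These two
  properties give the description of compositions in the statement.
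\end{proof}

\begin{thebibliography}{99}

\bibitem{Aus78} Maurice Auslander, \emph{Functors and morphisms
    determined by objects}, Representation theory of algebras
  (Philadelphia, 1976), Lecture Notes in Pure Appl. Math., vol.~37,
  Dekker, New York, 1978, pp.~1--244.

\bibitem{AB00} Luchezar~L. Avramov and Ragnar-Olaf Buchweitz,
  \emph{Support varieties and cohomology over complete intersections},
  Invent. Math. \textbf{142} (2000), 285--318.

\bibitem{SGA6} Pierre Berthelot, Alexander Grothendieck, and Luc
  Illusie, \emph{Th\'eorie des intersections et th\'eor\`eme de
    Riemann--Roch (SGA 6)}, Lecture Notes in Math., vol.~225,
  Springer-Verlag, Berlin, 1971.

\bibitem{Buc86} Ragnar-Olaf Buchweitz, \emph{Maximal Cohen--Macaulay
    modules and Tate-cohomology over Gorenstein rings}, University of
  Hannover, 1986.

\bibitem{CHQW} Yiping Chen, Wei Hu, Yongyun Qin, and Ren Wang,
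  \emph{Singular equivalences and Auslander--Reiten conjecture},
  arXiv:2011.02729.

\bibitem{CDEHLT} Lars~Winther Christensen, Nanqing Ding, Sergio Estrada,
  Jiangsheng Hu, Huanhuan Li, and Peder Thompson, \emph{The singularity
    category of an exact category applied to characterize Gorenstein
    schemes}, arXiv preprint, 2020; version of 5 May 2022.

\bibitem{CGI26} Lars~Winther Christensen, Alex Gerko, and Srikanth~B.
  Iyengar, \emph{Some non-principal rigid ideals in Gorenstein domains
    of dimension one}, arXiv:2608.21666.

\bibitem{Eis80} David Eisenbud, \emph{Homological algebra on a complete
    intersection, with an application to group representations}, Trans.
  Amer. Math. Soc. \textbf{260} (1980), 35--64.

\bibitem{OAI26} OpenAI, \emph{An explicit counterexample to the
    Auslander--Reiten conjecture}, preprint, 23 September 2026,
  available at \textsf{github.com/openai/math}.

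\bibitem{Orl92} Dmitri Orlov, \emph{Projective bundles, monoidal
    transformations, and derived categories of coherent sheaves}, Izv.
  Ross. Akad. Nauk Ser. Mat. \textbf{56} (1992), 852--862.

\bibitem{Orl04} Dmitri Orlov, \emph{Triangulated categories of
    singularities and D-branes in Landau--Ginzburg models}, Tr. Mat.
  Inst. Steklova \textbf{246} (2004), 240--262.

\bibitem{Orl09} Dmitri Orlov, \emph{Derived categories of coherent
    sheaves and triangulated categories of singularities}, Algebra,
  arithmetic, and geometry: in honor of Yu.~I. Manin, Vol.~II, Progr.
  Math., vol.~270, Birkh\"auser, Boston, 2009, pp.~503--531.

\bibitem{Orl16} Dmitri Orlov, \emph{Smooth and proper noncommutative
    schemes and gluing of DG categories}, Adv. Math. \textbf{302}
  (2016), 59--105.

\bibitem{XZ26} Changchang Xi and Jinbi Zhang, \emph{Examples of
    nontrivial presilting objects in a singularity category},
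  arXiv:2608.29044.

\end{thebibliography}

\end{document}
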